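\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title{Limited Capacity Reveals Attentional Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An external stimulus can fail to enter consideration (proactive interference), and it can push other alternatives out once it has entered (retroactive interference). We model each force by a stochastic rule with no functional form, and we allow heterogeneous preferences. Under support and rank conditions, both rules, internal attention, and choice from every consideration set are point identified from aggregate choices on one menu, provided that nobody can consider the whole menu. The analyst needs variation in the stimuli and a preference shifter; two prices per product are enough. Without the capacity limit, identification fails. In menus at least twice as large as the capacity, permeation remains identified even if stimuli change preferences arbitrarily, and additive persuasion can be separated from attention. In the two-parameter model of Cheung, Lin, and Sheu with heterogeneous preferences, identification generically needs no price variation.
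\end{abstract}

\begin{quote}
\textbf{Keywords:} Stochastic Choice, Limited Consideration, Attentional Interference, Nonparametric Identification

\textbf{JEL:} C14, D11, D90, M37
\end{quote}

\section{Introduction}

A promoted product may sell poorly because nobody noticed it, or because everybody noticed it and preferred something else. It may sell well because consumers discovered something they like, because it crowded out products they like more, or because the promotion changed their tastes. These explanations call for different responses from a firm and different judgments from a regulator. Yet the analyst usually sees only what was promoted and what was bought.

\citet{CLS} give this problem a precise form. In their Attentional Interference Model (AIM), a presented set enters consideration with probability $\beta$. If it enters, it replaces the internally generated consideration set with probability $\alpha$. With a single preference and one stimulus distribution per menu, they derive sharp bounds on $(\alpha,\beta)$. Zero permeation can never be rejected from such data unless internal attention is restricted. This leaves open whether choices can \emph{determine} the two forces, and whether doing so requires a model with only a few parameters.

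In this paper, we show that choices can determine both forces with no functional form for either. Any random subset of the presented alternatives may permeate, with a law that varies freely across stimuli. The consideration set may then be any random set that contains what permeated and respects a capacity limit. Choice within that set may follow any stochastic rule. The analyst observes one menu under different stimuli and under different values of a variable, such as prices, that moves preferences but not attention. Our main theorem states that, under support and rank conditions, all three stages are point identified whenever the capacity is smaller than the menu. With ten alternatives and a capacity of three, it recovers 1,970 attention parameters.

The idea is easiest to see when at most two products can be considered. A discount on $b$ lowers the sales of $a$ only through consumers who consider exactly $\{a,b\}$. These consumers have no room for a third product. If $c$ is now advertised, the cross-price effect survives only among those who block the advertisement. Suppose the discount costs $a$ two points of market share without the advertisement and $0.8$ points with it. Then the advertisement permeates with probability $0.6$. The calculation uses neither the sales of $c$ nor anything about how consumers value $c$.

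The revealed attention literature typically combines menu variation with restrictions on the attention rule \citep{MNO,MM,CMMS}. Among studies of stimuli, \citet{PW} obtain point identification, and separate attention from preference effects, in extensions of the Luce model. In their baseline, consumers consider either the advertised set or the full menu. \citet{CMa} study the same two channels for recommendations, and \citet{CMb} characterize random utility when the framed set varies. Our identification results require neither Luce choice nor a particular response of attention to the stimulus.

In econometrics, \citet{Goeree} uses advertising as an attention shifter in a parametric model. \citet{AA} and \citet{BMT} use covariates with large support, \citet{KLX} assume that alternatives are considered independently, and \citet{AK} use panel data. \citet{Allen} shows that bounded price variation alone generally cannot identify consideration, and \citet{DMMT} infer attention capacities from aggregate shares. The closest nonparametric result is that of \citet{AS}, who also use one shifter for preferences and another for choice sets. They allow more dependence between the two than our main theorem does. However, their choice-set shifters act product by product, whereas displacement is an effect of one product's stimulus on other products. Finally, our model is a finite mixture with exclusion restrictions. Such mixtures are in general identified only up to a linear transformation \citep{HKS}; \citet{CK} give further conditions for point identification. We show that limited capacity removes this transformation and also splits the mixing weights into the two interference stages.

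In Section~\ref{S:model}, we define the model and show that its rank condition holds for standard random utility models with two prices per product. In Section~\ref{S:main}, we present the main theorem. We then show that identification fails without a capacity limit, and we describe the generic failure. In Section~\ref{S:pers}, we let stimuli affect preferences as well as attention, an extension that \citet{CLS} leave for future work. In Section~\ref{S:AIM}, we return to AIM, which has no capacity limit, and identify it with heterogeneous preferences from stimulus variation alone. Proofs omitted from the text are in the appendix.

\section{The framework}\label{S:model}

\subsection{Preliminaries}

The menu is a fixed set $X$ of $n$ alternatives. A decision maker (DM) chooses one of them or nothing. She can consider at most $r$ alternatives, where $1\le r\le n$. We call $r$ the \emph{capacity}. It is only an upper limit, so the number considered may vary across DMs. Write
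\[
\cA:=\{A\subseteq X:|A|\le r\},\qquad \cA_+:=\cA\setminus\{\emptyset\}.
\]
A stimulus is a \emph{presentation set} $R\in\cA$, and $R=\emptyset$ means that nothing is presented. A \emph{preference shifter} takes values in a set $Z$.

\begin{definition}[Choice Data]
The data are the probabilities $\rho(x|R,z)$ of choosing $x\in X$, for $R\in\cA$ and $z\in Z$. They satisfy $\sum_x\rho(x|R,z)\le1$.
\end{definition}

\subsection{Attentional Process}

A choice is made in three stages.

\textsc{Proactive Interference.} A subset $B$ of the presentation set permeates, and the rest is blocked. A \emph{permeation rule} $\lambda$ gives, for each $R\in\cA$, a probability distribution $\lambda(\cdot|R)$ on the subsets of $R$.

\textsc{Retroactive Interference.} A consideration set $A$ forms around $B$. A \emph{displacement rule} $\kappa$ gives, for each $B\in\cA$, a probability distribution $\kappa(\cdot|B)$ on $\{A\in\cA:A\supseteq B\}$. The distribution $\delta:=\kappa(\cdot|\emptyset)$ is the \emph{internal attention rule}. Comparing $\kappa(\cdot|B)$ with $\delta$ shows which alternatives $B$ crowds out and which it brings to mind.

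\textsc{Choice.} A \emph{choice rule} $\pi$ gives probabilities $\pi(x|A,z)\ge0$ that vanish for $x\notin A$ and sum to at most one.

\begin{definition}[Nonparametric Interference Model]
A triple $(\lambda,\kappa,\pi)$ \emph{represents} $\rho$ if
\begin{equation}\label{NIM}\tag{NIM}
\rho(x|R,z)=\sum_{B\subseteq R}\lambda(B|R)\sum_{A\in\cA:\,A\supseteq B}\kappa(A|B)\,\pi(x|A,z).
\end{equation}
\end{definition}

The substantive restrictions are exclusions. Blocked alternatives leave no trace, the shifter does not move attention, and choice given the consideration set does not depend on how that set arose. We drop the last restriction in Section~\ref{S:pers}. AIM is the case in which $r=n$ and, for nonempty $R$ and $B$,
\begin{equation}\label{AIM}
\begin{gathered}
\lambda(R|R)=\beta,\qquad \lambda(\emptyset|R)=1-\beta,\\
\kappa(A|B)=\alpha\one\{A=B\}+(1-\alpha)\sum_{T:\,T\cup B=A}\delta(T).
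\end{gathered}
\end{equation}

\begin{definition}[Nondegeneracy]
A representation is \emph{nondegenerate} if
\begin{enumerate}
\item[(N1)] $\lambda(R|R)>0$ for all $R\in\cA$;
\item[(N2)] $\kappa(A|B)>0$ whenever $B\subseteq A\in\cA_+$;
\item[(N3)] for each $x$, the functions $\pi(x|A,\cdot)$ with $x\in A\in\cA$ are linearly independent on $Z$.
\end{enumerate}
\end{definition}

The probabilities in (N1) and (N2) are unknown and may be arbitrarily small. In particular, no stimulus is assumed to force attention.

Condition (N3) has a simple sufficient condition. Give each product a regular price and a discounted price, and let $z=D$ be the set of discounted products. Call $\pi$ \emph{local} if $\pi(x|A,D)$ depends on $D$ only through $D\cap A$. For $x\in A$ and a function $f$ of $D$, define
\[
\Delta_{x,A}f:=\sum_{D\subseteq A\setminus\{x\}}(-1)^{|D|}f(D).
\]
For example, $\Delta_{a,\{a,b\}}\,\rho(a|R,\cdot)$ is the share that $a$ loses when $b$ is discounted.

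\begin{lemma}\label{L:local}
If $\pi$ is local, then $\Delta_{x,A}\,\pi(x|C,\cdot)=0$ unless $A\subseteq C$.
\end{lemma}

\begin{proof}
If $x\notin C$, every term is zero. If some $y\in A\setminus\{x\}$ lies outside $C$, the terms with and without $y$ cancel in pairs.
\end{proof}

Suppose that product $y$ has random utility $U_y$ at its regular price and $U_y^+\ge U_y$ at its discounted price. Choosing nothing yields zero. The joint distribution is arbitrary, except that ties between different options have probability zero. Consider the event
\[
M_{x,A}:=\{U_x>0\text{ and }U_y<U_x<U_y^+\text{ for all }y\in A\setminus\{x\}\}.
\]
On this event, $x$ is chosen from $A$ at regular prices but loses to any discounted rival.

\begin{prop}[Two Prices Suffice]\label{P:prices}
Under utility maximization, $\pi$ is local and $\Delta_{x,A}\,\pi(x|A,\cdot)=\Pr(M_{x,A})$. If these probabilities are positive for all $x\in A\in\cA$, and $Z$ contains every $D$ with $|D|<r$, then (N3) holds.
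\end{prop}

\begin{proof}
Locality is immediate. Expanding the product below gives
\[
\Delta_{x,A}\,\pi(x|A,\cdot)=\mathbb E\Big[\one\{U_x>0\}\prod_{y\in A\setminus\{x\}}\big(\one\{U_y<U_x\}-\one\{U_y^+<U_x\}\big)\Big]=\Pr(M_{x,A}).
\]
Suppose that $\sum_{C\ni x}m(C)\pi(x|C,\cdot)=0$ with some nonzero coefficient, and let $A$ be maximal with $m(A)\ne0$. By Lemma~\ref{L:local}, applying $\Delta_{x,A}$ gives $m(A)\Pr(M_{x,A})=0$, a contradiction.
\end{proof}

The formula is a discrete version of the classical link between mixed price derivatives and marginal consumers \citep{McF}. The positivity condition holds whenever $U_y=\varepsilon_y-p_y$ and $\varepsilon$ has an everywhere positive density, however small the discounts are.

\section{Revealed Attentional Interference}\label{S:main}

\subsection{Identification}

We work with signed combinations of stimuli. For a row vector $c\in\mathbb R^{\cA}$, write $c\rho(x,z):=\sum_Rc(R)\rho(x|R,z)$. For $C,R\in\cA$, define the subspaces
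\[
V_C:=\{c: c\rho(x,\cdot)=0\text{ for all }x\notin C\},\qquad W_R:=\sum_{C\in\cA:\,C\supseteq R}V_C.
\]
Both are computed from the data alone. A combination in $V_C$ cancels all demand outside $C$. The proof below shows that a combination in $W_R$ cancels every consideration set that leaves no room for $R$.

We regard $\lambda$ as a matrix with rows $R\in\cA$ and columns $B\in\cA$, and $\kappa$ as a matrix with rows $B\in\cA$ and columns $A\in\cA_+$. By (N1), $\lambda$ is triangular and invertible.

\begin{thm}[Revealed Interference]\label{T:main}
Let $r<n$. Then $\rho$ has at most one nondegenerate representation. When it exists, it is recovered as follows.
\begin{enumerate}
\item[(i)] Row $R$ of $\lambda^{-1}$ is the unique $c\in W_R$ that is supported on subsets of $R$ and whose entries sum to one.
\item[(ii)] Put $\sigma:=\lambda^{-1}\rho$, and proceed from larger to smaller $B\in\cA$. The probabilities $\kappa(A|B)$ with $A\supsetneq B$ are the unique solution of
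\begin{equation}\label{E:kappa}
\sigma(x|B,\cdot)=\sum_{A\in\cA:\,A\supseteq B\cup\{x\}}\kappa(A|B)\,\pi(x|A,\cdot)\qquad\text{for all }x\notin B.
\end{equation}
The remaining probability is $\kappa(B|B)$, and for $B\ne\emptyset$,
\begin{equation}\label{E:pi}
\pi(x|B,\cdot)=\frac{\sigma(x|B,\cdot)-\sum_{A\supsetneq B}\kappa(A|B)\,\pi(x|A,\cdot)}{\kappa(B|B)}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Fix a nondegenerate representation. For $c\in\mathbb R^{\cA}$, put $b:=c\lambda$ and $m:=b\kappa$. Then
\[
c\rho(x,\cdot)=\sum_{A\ni x}m(A)\,\pi(x|A,\cdot).
\]
By (N3), $c\in V_C$ if and only if $m$ is supported on subsets of $C$.

The map $c\mapsto m$ is onto $\mathbb R^{\cA_+}$. Indeed, $\lambda$ is invertible, and the rows of $\kappa$ indexed by $\cA_+$ form a triangular matrix with positive diagonal. Under an onto linear map, the preimage of a sum of subspaces is the sum of their preimages. Moreover, $A$ lies in some $C\in\cA$ containing $R$ exactly when $|A\cup R|\le r$. Hence
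\begin{equation}\label{E:W}
c\in W_R\iff m(A)=0\text{ for all }A\in\cA_+\text{ with }|A\cup R|>r.
\end{equation}

We now prove (i). The vector $c$ is supported on subsets of $R$ if and only if $b$ is, and the two vectors have the same sum. If $b$ is the unit vector at $R$, then $m$ is supported on supersets of $R$ in $\cA$. So row $R$ of $\lambda^{-1}$ has the stated properties.

Conversely, let $c$ have these properties, and suppose that $b(B)\ne0$ for some $B\subsetneq R$. Take $B$ minimal. Since $r<n$, there is a set $H\subseteq X\setminus R$ with $|H|=r+1-|R|$. Put $A:=B\cup H$. Then $1\le|A|\le r$ and $|A\cup R|=r+1$. Since $A\cap R=B$, minimality and (N2) give
\[
m(A)=\sum_{B'\subseteq B}b(B')\,\kappa(A|B')=b(B)\,\kappa(A|B)\ne0.
\]
This contradicts \eqref{E:W}. Thus $b$ is supported on $R$ alone, and its sum is one. This proves (i).

For (ii), note that $\sigma(x|B,\cdot)=\sum_{A\supseteq B}\kappa(A|B)\pi(x|A,\cdot)$. This gives \eqref{E:kappa} and \eqref{E:pi}. Suppose that $\pi(\cdot|A,\cdot)$ has been determined for all $A\supsetneq B$, which is vacuous when $|B|=r$. Each such $A$ contains some $x\notin B$, so (N3) and \eqref{E:kappa} determine $\kappa(A|B)$. Then $\kappa(B|B)$ and $\pi(\cdot|B,\cdot)$ follow. Every step depends only on $\rho$, so the representation is unique.
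\end{proof}

Part (i) builds, from stimuli that are partly blocked, the demand $\sigma(\cdot|R,\cdot)$ that would arise if $R$ always permeated. Part (ii) then separates what DMs consider alongside $R$ from how they choose. The result includes choice from every set of at most $r$ alternatives, although only the menu $X$ is ever offered. Under random utility, it therefore reveals the preference information that a full-attention experiment on those sets would reveal.

The procedure is also a complete test. The data have a nondegenerate representation if and only if the procedure returns nondegenerate probability rules that satisfy \eqref{NIM}.

\begin{rmk}[Aggregate Stimuli]
Individual exposure need not be observed. Suppose that market $j$ has known presentation frequencies $\gamma_j$ and that only the shares $\sum_R\gamma_j(R)\rho(x|R,z)$ are recorded. If the vectors $\gamma_j$ span $\mathbb R^{\cA}$, these shares determine $\rho$. Alternatively, a campaign for $R$ may show each DM a subset of $R$ with unknown frequencies. The theorem still applies, and $\lambda$ then measures exposure and permeation together.
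\end{rmk}

\begin{rmk}[Required Variation]
For fixed $r$, Proposition~\ref{P:prices} uses $\sum_{k<r}\binom nk=O(n^{r-1})$ price vectors. No shifter achieves a smaller order. The rule $\delta$ affects the data only through the $n|Z|$ numbers $\sigma(x|\emptyset,z)$, which are linear in $\delta$. A full-support $\delta$ has $|\cA_+|$ free entries, so identifying it requires $|Z|\ge|\cA_+|/n$.
\end{rmk}

\subsection{Identifying Permeation Without a Capacity Limit}

The condition $r<n$ cannot be dropped. If a DM may consider everything, some of her behavior can be attributed instead to a DM who blocks the stimulus. The next result shows that this is generically the only ambiguity about permeation, apart from the stimulus that presents the entire menu. ``Almost every $\kappa$'' refers to Lebesgue measure on the entries $\kappa(A|B)$ with $B\subsetneq A$.

\begin{thm}[Unlimited Capacity]\label{T:full}
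Let $r=n$, and let $(\lambda,\kappa,\pi)$ be a nondegenerate representation of $\rho$. For $t\in\mathbb R$, define
\[
\lambda_t(B|R):=\big(1-t\,\kappa(X|B)\big)\,\lambda(B|R)\qquad\text{for }B\ne\emptyset,
\]
and assign the remaining weight to $B=\emptyset$.
\begin{enumerate}
\item[(i)] Suppose that $Z$ is finite, that $\pi(x|X,z)>0$ for all $x,z$, and that $\sum_x\pi(x|X,z)<1$ for all $z$. Then for every small $t>0$, $\rho$ has a nondegenerate representation with permeation rule $\lambda_t\ne\lambda$.
\item[(ii)] Let $n\ge5$. For almost every $\kappa$, the following holds regardless of $\lambda$ and $\pi$. For every nondegenerate representation $(\lambda',\kappa',\pi')$ of $\rho$, there is a single $t$ such that $\lambda'(\cdot|R)=\lambda_t(\cdot|R)$ for all $R\ne X$.
\end{enumerate}
\end{thm}

For nonempty $R$, the blocking probability $\lambda_t(\emptyset|R)$ is strictly increasing in $t$. Thus, in the setting of (ii), one outside measurement can replace the capacity limit for the study of permeation. Knowing how often one single-product advertisement is blocked identifies $\lambda(\cdot|R)$ for every $R\ne X$.

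\section{Stimuli That Also Affect Preferences}\label{S:pers}

We now replace $\pi(x|A,z)$ in \eqref{NIM} by $\pi(x|A,B,z)$. Permeating alternatives may then change the evaluation of any considered alternative. Tastes may also be correlated in any way with which alternatives a DM retains. We continue to write
\[
\sigma(x|B,z):=\sum_{A\supseteq B}\kappa(A|B)\,\pi(x|A,B,z),\qquad\text{so that}\qquad\rho=\lambda\sigma.
\]

\subsection{Revealed Permeation}

Take the shifter to be the discount set $D$, observed for all $|D|<r$. Call a representation \emph{responsive} if it satisfies (N1), its choice rule is local for each $B$, and
\[
\kappa(A|B)\,\Delta_{x,A}\,\pi(x|A,B,\cdot)\ne0\qquad\text{whenever }B\subseteq A,\ x\in A,\text{ and }|A|=r.
\]

\begin{thm}[Permeation Under Arbitrary Persuasion]\label{T:robust}
Let $R\in\cA$ satisfy $|R|\le n-r$. Then all responsive representations of $\rho$ have the same $\lambda(\cdot|R)$, and it is determined by the data for the subsets of $R$. In particular, for every $A\subseteq X\setminus R$ with $|A|=r$ and every $x\in A$,
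\begin{equation}\label{E:ratio}
\lambda(\emptyset|R)=\frac{\Delta_{x,A}\,\rho(x|R,\cdot)}{\Delta_{x,A}\,\rho(x|\emptyset,\cdot)}.
\end{equation}
\end{thm}

Formula \eqref{E:ratio} needs only one stimulus and a control group. It is also testable, since the ratio must lie in $[0,1]$ and must not depend on $(x,A)$. If all discount sets are observed, the capacity need not be known in advance. By Lemma~\ref{L:local} and responsiveness, $r$ is the largest size of a set $A$ with $\Delta_{x,A}\,\rho(x|\emptyset,\cdot)\ne0$.

Theorem~\ref{T:robust} still assumes that DMs who block a stimulus behave, as a group, like the unstimulated population. This fails if people tend to notice advertisements for products they like. The ratio then has a local interpretation, in the spirit of \citet{IA}.

To state it, let each DM have a consideration set $A_B\in\cA$ containing $B$ for every $B\in\cA$. She has utilities as in Proposition~\ref{P:prices}, which may depend on $B$. She also has a set $B^*\subseteq R$ that would permeate if $R$ were presented. The joint distribution of all these objects is arbitrary, and stimuli and discounts are assigned independently of them. Call her \emph{marginal at $(x,A)$} if $A_\emptyset=A$ and her utilities at $B=\emptyset$ lie in $M_{x,A}$.

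\begin{prop}[Local Permeation]\label{P:local}
Let $A\subseteq X\setminus R$, $|A|=r$, and $x\in A$. If marginal DMs have positive probability, the right-hand side of \eqref{E:ratio} equals $\Pr\big(B^*=\emptyset\mid\text{marginal at }(x,A)\big)$.
\end{prop}

\begin{proof}
Apply $\Delta_{x,A}$ to one DM's indicator of choosing $x$. By Lemma~\ref{L:local} and $|A|=r$, the result is zero unless she considers exactly $A$. Without the stimulus, Proposition~\ref{P:prices} shows that it is the indicator of being marginal. With the stimulus, it is unchanged if $B^*=\emptyset$. Otherwise it is zero, because she considers an alternative outside $A$. Taking expectations gives the result.
\end{proof}

\subsection{Separating Attention from Persuasion}

Displacement is not identified under arbitrary persuasion. Some of the weight on a small consideration set can be moved to a larger one whose additional alternatives those DMs always reject. A restriction on persuasion is therefore needed. We use the common specification in which a noticed advertisement raises the willingness to pay for its product.

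Let the price of $y$ range over $[\underline p_y,\bar p_y]$, and let $Z$ be the product of these intervals. The utility of a considered product $y$ is
\[
\varepsilon_y-p_y+v_y\one\{y\in B\},
\]
and choosing nothing yields zero. The persuasion effects $v_y\in[0,\bar p_y-\underline p_y)$ are unknown constants. The vector $\varepsilon$ is independent of attention and has an unknown, everywhere positive density. Let $\pi_0(x|A,p)$ be the choice rule without persuasion. We assume that $\log\pi_0(y|A,p)$ is strictly concave in $p_y$ for $y\in A$, as it is under logit. A representation of this form that satisfies (N1) and (N2) is called \emph{additive}.

\begin{thm}[Attention and Persuasion]\label{T:additive}
Let $n\ge2r$. All additive representations of $\rho$ have the same $\lambda$, $\kappa$, and $v$. They also have the same $\pi_0(\cdot|A,p)$ for all $A\in\cA$ and $p\in\prod_y[\underline p_y,\bar p_y-v_y]$.
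\end{thm}

Once blocking has been removed, attention rescales a demand curve, while persuasion translates it along the price axis. For a strictly log-concave curve, neither operation can imitate the other. The data therefore separate proactive interference, retroactive interference, persuasion, and intrinsic preferences.

\section{The Two-Parameter Model}\label{S:AIM}

AIM has no capacity limit, so Theorem~\ref{T:main} does not cover it. However, its structure can replace both the capacity limit and the preference shifter.

Let $n\ge3$. Let attention follow \eqref{AIM} with $\alpha\in[0,1]$ and $\beta\in(0,1]$. The rule $\delta$ is any distribution on nonempty sets that gives each singleton positive probability. Independently of attention, the DM draws a linear order from any full-support distribution, and she chooses her best considered alternative. Let $\pi(x|A)$ be the probability that $x$ is best in $A$. Let $\pi^{\rm b}(x)$ and $\pi^{\rm w}(x)$ be the probabilities that $x$ is best and worst in $X$. The analyst observes $\rho(\cdot|R)$ for all $R\subseteq X$, and we write $\rho_0:=\rho(\cdot|\emptyset)$.

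\begin{thm}[Identification Without a Shifter]\label{T:AIM}
Within this class, $\rho$ determines $\pi(\cdot|A)$ for every nonempty $A\subseteq X$, as well as $\pi^{\rm b}$ and $\pi^{\rm w}$. Furthermore:
\begin{enumerate}
\item[(i)] if $\rho_0\ne\pi^{\rm b}$, it determines $\beta$;
\item[(ii)] if also $\rho_0\ne\pi^{\rm w}$, it determines $\alpha$;
\item[(iii)] if also $\alpha<1$, it determines the entire internal attention rule $\delta$.
\end{enumerate}
\end{thm}

The three conditions hold generically, and each can be checked from quantities identified before it. The proof uses the polynomials of \citet{BM} and \citet{Falmagne}, which \citet{CMb} extend to variation in a framed set. Here each polynomial is the product of a preference term and an attention term. Suitable ratios cancel the preference term, much as in the product-limit estimator of \citet{KM}.

\section{Conclusion}

When attention is limited, a DM whose attention is fully occupied by other products cannot have admitted the stimulus. Cross-price effects isolate such DMs in aggregate data. This observation identifies permeation without any restriction on persuasion. If stimuli act only through attention, or persuade additively, displacement and choice within consideration sets are identified as well. Neither form of interference needs a parametric model.

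These conclusions use richer data than the bounds of \citet{CLS}, since stimuli must vary on a given menu. Outside AIM, they also require a shifter that leaves attention unchanged. Finally, they concern population choice probabilities. High-order price differences are hard to estimate, so the formulas are most likely to be useful when capacity is small. Inference, and prices that themselves attract attention, remain to be studied.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{T:full}}

\textbf{Part (i).} Define
\[
\pi_t(x|X,z):=\frac{\pi(x|X,z)-t\rho(x|\emptyset,z)}{1-t},\qquad
\kappa_t(A|B):=\frac{\kappa(A|B)\,(1-t\one\{A=X\})}{1-t\,\kappa(X|B)},
\]
and let $\pi_t(\cdot|A,\cdot):=\pi(\cdot|A,\cdot)$ for $A\ne X$. For small $t>0$, the triple $(\lambda_t,\kappa_t,\pi_t)$ consists of probability rules and is nondegenerate, by continuity. Put $\sigma:=\kappa\pi$ and $\sigma_t:=\kappa_t\pi_t$. Since $\rho(\cdot|\emptyset,\cdot)=\sigma(\cdot|\emptyset,\cdot)$, we have
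\[
\sigma(\cdot|B,\cdot)=\big(1-t\kappa(X|B)\big)\,\sigma_t(\cdot|B,\cdot)+t\kappa(X|B)\,\sigma(\cdot|\emptyset,\cdot).
\]
Taking $B=\emptyset$ gives $\sigma_t(\cdot|\emptyset,\cdot)=\sigma(\cdot|\emptyset,\cdot)$. Averaging over $\lambda(\cdot|R)$ then gives $\rho=\lambda_t\sigma_t$.

\medskip\noindent\textbf{Part (ii).} For almost every $\kappa$, the entries $\kappa(A|B)$ with $B\subsetneq A$ are algebraically independent over $\mathbb Q$. Fix such a $\kappa$. We omit braces around small sets, writing $xy$ for $\{x,y\}$.

\emph{Step 1: Comparing the representations.} For $C\in\cA_+$, choose $c_C$ so that $c_C\lambda'\kappa'$ is the unit vector at $C$. This is possible by the surjectivity shown in the proof of Theorem~\ref{T:main}, which did not use $r<n$. Put $N(C,\cdot):=c_C\lambda\kappa$. For every $x$,
\[
\pi'(x|C,\cdot)=c_C\rho(x,\cdot)=\sum_{A\ni x}N(C,A)\,\pi(x|A,\cdot).
\]
Taking $x\notin C$ and using (N3) shows that $N(C,A)=0$ unless $A\subseteq C$. Substituting into $\rho=\lambda'\kappa'\pi'$ and using (N3) again gives $\lambda\kappa=\lambda'\kappa'N$. Since $\lambda\kappa$ has full column rank, $N$ is invertible, so its diagonal entries are nonzero.

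Let $L:=(\lambda')^{-1}\lambda$. Its rows sum to one, and $L(R,B)=0$ unless $B\subseteq R$. The identity $L\kappa=\kappa'N$ reads
\begin{equation}\label{E:LU}
\sum_{B\subseteq R}L(R,B)\,\kappa(A|B)=\sum_{C\supseteq R\cup A}\kappa'(C|R)\,N(C,A).
\end{equation}

For $K\subsetneq X$ and $R\subsetneq X$, define
\[
u_B(K):=\frac{\kappa(X\setminus K|B)}{\delta(X\setminus K)},\qquad
a(K):=\frac{N(X,X\setminus K)}{\delta(X\setminus K)},\qquad
h_R:=\sum_{B\subseteq R}\frac{L(R,B)}{\kappa'(X|R)}\,u_B.
\]
Then $u_\emptyset\equiv1$, and $u_B(K)\ne0$ exactly when $B\cap K=\emptyset$. Thus the matrix $\big(u_B(R\setminus B')\big)_{B,B'\subseteq R}$ is triangular and invertible. A linear combination of $\{u_B:B\subseteq R\}$, including its coefficients, is therefore determined by its values on the subsets of $R$.

Put $\xi_R:=h_R-a$, and evaluate \eqref{E:LU} at $A=X\setminus K$. If $K\subseteq R$, only $C=X$ appears on the right. If $K\setminus R=\{x\}$, only $C=X$ and $C=X\setminus x$ appear. Hence
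\begin{align}
\xi_R(K)&=0&&\text{for }K\subseteq R,\label{E:interp}\\
\xi_R(J\cup x)&=s_x(R)\,\tau_x(J)&&\text{for }x\notin R,\ J\subseteq R,\ J\cup x\ne X,\label{E:rankone}
\end{align}
where
\[
s_x(R):=\frac{\kappa'(X\setminus x|R)}{\kappa'(X|R)}>0,\qquad
\tau_x(J):=\frac{N\big(X\setminus x,\,X\setminus(J\cup x)\big)}{\delta\big(X\setminus(J\cup x)\big)},\qquad\tau_x(\emptyset)\ne0.
\]

\emph{Step 2: The function $a$ is constant on sets of size one and two.} For distinct $x,y,w$, equation \eqref{E:rankone} gives
\begin{equation}\label{E:minor}
\xi_{yw}(xy)\,\xi_y(x)=\xi_y(xy)\,\xi_{yw}(x),\qquad\xi_y(x)\ne0.
\end{equation}
Solving \eqref{E:interp} for the coefficients of $h_y$ and $h_{yw}$ gives
\begin{equation}\label{E:explicit}
\begin{aligned}
\xi_y(xy)&=a(y)-a(xy),\\
\xi_{yw}(xy)&=a(yw)-a(xy)+\frac{a(y)-a(yw)}{u_w(y)}\,u_w(xy).
\end{aligned}
\end{equation}

Let $\mathbb F$ be the field generated by the numbers $u_B(K)$ with $|B|\le2$ and $|K|\le1$. The numbers $u_w(xy)$, indexed by $w$ and a pair $\{x,y\}$ not containing $w$, are algebraically independent over $\mathbb F$. By \eqref{E:interp}, both $\xi_y(x)$ and $\xi_{yw}(x)$ are $\mathbb F$-linear combinations of the numbers $a(K)$ with $|K|\le2$. In each combination the coefficients sum to zero, because $u_\emptyset\equiv1$.

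Suppose that the numbers $a(K)$ with $|K|\le2$ take $d$ distinct values. We have $d\ge2$, since $\xi_y(x)\ne0$. Let $\mathbb F'$ be generated over $\mathbb F$ by all ratios of nonzero differences of these values. Its transcendence degree over $\mathbb F$ is at most $d-2$. By \eqref{E:minor} and \eqref{E:explicit},
\begin{equation}\label{E:field}
a(y)\ne a(yw)\quad\Longrightarrow\quad u_w(xy)\in\mathbb F'\text{ for all }x\notin\{y,w\}.
\end{equation}

Call a pair $\{y,w\}$ \emph{good} if $a(y)=a(yw)=a(w)$, and \emph{bad} otherwise. Let $\ell$ be the number of bad pairs. Let $k$ be the number of connected components of the graph on $X$ formed by the good pairs. Then $d\le1+k+\ell$. Each vertex belongs to at least $k-1$ bad pairs, so $k-1\le2\ell/n$.

By \eqref{E:field}, each bad pair places $n-2$ of the numbers $u_w(xy)$ in $\mathbb F'$. Each such number arises from at most two pairs, namely $\{y,w\}$ and $\{x,w\}$. Therefore
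\[
\frac{n-2}{2}\,\ell\ \le\ d-2\ \le\ \Big(1+\frac2n\Big)\ell.
\]
For $n\ge5$, this forces $\ell=0$. So $a(K)$ equals a constant $\theta$ for $1\le|K|\le2$. Since $d\ge2$, the number $\eta:=a(\emptyset)-\theta$ is nonzero.

\emph{Step 3: We have $a(K)=\theta$ for every nonempty $K\ne X$.} By \eqref{E:explicit}, $\xi_y(xy)=0$, so $\tau_x(y)=0$ for all $x\ne y$. Then \eqref{E:rankone} gives
\begin{equation}\label{E:theta}
h_R(xy)=\theta\qquad\text{whenever }y\in R\text{ and }x\notin R.
\end{equation}
Suppose that $R\ne X$ is a minimal nonempty set with $a(R)\ne\theta$. Then $|R|\ge3$. Let $\phi=\sum_{B\subseteq R}\phi_Bu_B$ be the combination that equals one at $R$ and zero at every other subset of $R$. By \eqref{E:interp},
\[
h_R=\theta+\eta\,\frac{u_R}{u_R(\emptyset)}+\big(a(R)-\theta\big)\phi.
\]
Choose distinct $y,w\in R$ and $x\notin R$. Since $u_R(xy)=0$, equation \eqref{E:theta} implies that $\sum_{B\subseteq R}\phi_Bu_B(xy)=0$.

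Evaluating $\phi$ at $R$ and at $R\setminus w$ gives $\phi_\emptyset=1$ and $\phi_w=-1/u_w(R\setminus w)\ne0$. All the coefficients $\phi_B$, and all the numbers $u_B(xy)$ with $B\ne\{w\}$, are rational functions of the free entries of $\kappa$ other than $\kappa(X\setminus xy\,|\,w)$. The last equation would therefore express that entry in terms of the others. This contradicts algebraic independence.

\emph{Step 4: Conclusion.} By Step 3 and \eqref{E:interp}, $h_R=\theta u_\emptyset+\eta u_R/u_R(\emptyset)$ for every $R\ne X$. Recall that $u_R(\emptyset)=\kappa(X|R)/\delta(X)$, and put $t:=-\theta/(\eta\,\delta(X))$. For nonempty $R\ne X$, row $R$ of $L$ is then supported on $\{\emptyset,R\}$, with $L(R,\emptyset)=-t\kappa(X|R)L(R,R)$. Since the row sums to one,
\[
\big(1-t\kappa(X|R)\big)L(R,R)=1.
\]
Finally, $\lambda=\lambda'L$ gives $\lambda(B|R)=\lambda'(B|R)L(B,B)$ for $\emptyset\ne B\subseteq R\ne X$. Hence $\lambda'(\cdot|R)=\lambda_t(\cdot|R)$. \qed

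\subsection{Proof of Theorem~\ref{T:robust}}

For $|A|=r$ and $x\in A$, put $s_{x,A}(B):=\Delta_{x,A}\,\sigma(x|B,\cdot)$. The only member of $\cA$ containing $A$ is $A$ itself. By Lemma~\ref{L:local}, $s_{x,A}(B)=0$ unless $B\subseteq A$. If $B\subseteq A$, then
\[
s_{x,A}(B)=\kappa(A|B)\,\Delta_{x,A}\,\pi(x|A,B,\cdot)\ne0.
\]
It follows that
\begin{equation}\label{E:tri}
\Delta_{x,A}\,\rho(x|R,\cdot)=\sum_{B\subseteq R\cap A}\lambda(B|R)\,s_{x,A}(B).
\end{equation}
Taking $A\cap R=\emptyset$ gives \eqref{E:ratio}.

We prove the general claim by induction on $|R|$. The case $R=\emptyset$ is trivial. Suppose that $\lambda(\cdot|R')$ is determined for every $R'\subsetneq R$. By (N1), the triangular system $\rho=\lambda\sigma$ determines $\sigma(\cdot|B,\cdot)$ for every $B\subsetneq R$, and hence $s_{x,A}(B)$.

Now take the sets $B\subsetneq R$ in order of increasing size. Since $n-|R|\ge r$, there is a set $A$ with $|A|=r$ and $A\cap R=B$. For any $x\in A$, equation \eqref{E:tri} gives
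\[
\lambda(B|R)=\frac{\Delta_{x,A}\,\rho(x|R,\cdot)-\sum_{B'\subsetneq B}\lambda(B'|R)\,s_{x,A}(B')}{s_{x,A}(B)}.
\]
Everything on the right is already determined. The remaining probability is $\lambda(R|R)$. \qed

\subsection{Proof of Theorem~\ref{T:additive}}

Treat $\bar p_y$ as the regular price and $\underline p_y$ as the discounted price. By Proposition~\ref{P:prices}, applied for each $B$, every additive representation is responsive. Since $n\ge2r$, Theorem~\ref{T:robust} determines all of $\lambda$. Hence $\sigma=\lambda^{-1}\rho$ is determined at every price vector. Let $v^B$ be the vector that equals $v$ on $B$ and zero elsewhere. Then
\[
\sigma(x|B,p)=\sum_{A\supseteq B}\kappa(A|B)\,\pi_0(x|A,p-v^B).
\]

Fix $y$ and a set $A\ni y$ of size $r$, and put $B:=A\setminus\{y\}$. Hold all prices other than $p_y$ fixed. Write $f(p_y):=\sigma(y|A,p)$ and $g(p_y):=\sigma(y|B,p)$. The only member of $\cA$ containing $B\cup\{y\}$ is $A$. Thus $f(p_y)=\pi_0(y|A,p-v^A)$, which is positive and strictly log-concave, and
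\[
g(s)=\kappa(A|B)\,f(s+v_y)\qquad\text{for }s\in[\underline p_y,\bar p_y-v_y].
\]
Suppose that another additive representation has $v_y'\ne v_y$. It has the same $f$ and $g$. So $\log f(s+v_y)-\log f(s+v'_y)$ is constant on $[\underline p_y,\bar p_y-\max\{v_y,v_y'\}]$, an interval of positive length. Strict concavity makes this difference strictly monotone, a contradiction. Hence $v$ is determined.

For $p\in\prod_y[\underline p_y,\bar p_y-v_y]$, we now know
\[
\sigma(x|B,p+v^B)=\sum_{A\supseteq B}\kappa(A|B)\,\pi_0(x|A,p).
\]
This box contains two prices for every product, so $\pi_0$ satisfies (N3) on it by Proposition~\ref{P:prices}. The recursion in Theorem~\ref{T:main}(ii) then determines $\kappa$, and determines $\pi_0$ on the box. \qed

\subsection{Proof of Theorem~\ref{T:AIM}}

For $U\subseteq X\setminus\{x\}$, let $q(x,U)>0$ be the probability that $U$ is exactly the set of alternatives preferred to $x$. For $U\subseteq X$, define
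\[
f(U):=\sum_{T\cap U=\emptyset}\delta(T),\qquad g(U):=\alpha\beta+(1-\alpha)\beta f(U).
\]
Then $g(\emptyset)=\beta$ and $g(X)=\alpha\beta$, and $g(U)>0$ for $U\ne X$. An alternative is chosen when it is considered and nothing better is considered. So, for $R\ne\emptyset$,
\begin{equation}\label{E:AIMrho}
\rho(x|R)=(1-\beta)\rho_0(x)+\sum_{U\subseteq X\setminus(R\cup\{x\})}q(x,U)\Big[g(U)-\one\{x\notin R\}\,g(U\cup\{x\})\Big].
\end{equation}

Define the observable quantities
\begin{align*}
F(x,U)&:=\sum_{K\subseteq U}(-1)^{|U\setminus K|}\rho(x|X\setminus K),\\
G(x,U)&:=\sum_{K\subseteq U}(-1)^{|U\setminus K|}\Big[\rho(x|X\setminus K)-\rho\big(x|X\setminus(K\cup\{x\})\big)\Big].
\end{align*}
M\"obius inversion of \eqref{E:AIMrho} gives
\begin{align*}
F(x,U)&=q(x,U)\,g(U)&&\text{for }\emptyset\ne U\subseteq X\setminus\{x\},\\
G(x,U)&=q(x,U)\,g(U\cup\{x\})&&\text{for }U\subsetneq X\setminus\{x\}.
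\end{align*}
The ratio $G/F$ therefore determines $g(U\cup\{x\})/g(U)$ whenever both sets are nonempty and proper. For $n\ge3$, any two nonempty proper subsets are connected through such sets by adding or deleting one element at a time. Thus $g$ is determined on these sets up to a common factor. The factor is fixed by
\[
\sum_x\frac{G(x,\emptyset)}{g(\{x\})}=\sum_xq(x,\emptyset)=1.
\]
Dividing $F$ or $G$ by the appropriate value of $g$ now determines every $q(x,U)$. This gives $\pi(x|A)=\sum_{U\subseteq X\setminus A}q(x,U)$ for $x\in A$, as well as $\pi^{\rm b}(x)=q(x,\emptyset)$ and $\pi^{\rm w}(x)=q(x,X\setminus\{x\})$.

For (i), take $R=X$ in \eqref{E:AIMrho} to obtain
\[
\rho(x|X)-\rho_0(x)=\beta\big(\pi^{\rm b}(x)-\rho_0(x)\big).
\]

For (ii), start from $\rho_0(x)=\sum_Uq(x,U)[f(U)-f(U\cup\{x\})]$. Multiplying by $(1-\alpha)\beta$ and rearranging gives
\[
\alpha\beta\big(\pi^{\rm w}(x)-\rho_0(x)\big)=\beta\big(\pi^{\rm b}(x)-\rho_0(x)\big)+\sum_{\emptyset\ne U\subseteq X\setminus\{x\}}F(x,U)-\sum_{U\subsetneq X\setminus\{x\}}G(x,U).
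\]
The right-hand side is known, so $\alpha$ is determined.

For (iii), $f=(g-\alpha\beta)/((1-\alpha)\beta)$ is now known on every subset of $X$. Since $f(X\setminus A)=\sum_{T\subseteq A}\delta(T)$, M\"obius inversion determines $\delta$. \qed

\end{document}
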